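\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem*{definition}{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\TV}[1]{\|#1\|_{\rm TV}}

\title{Optimal Subsampling Approximations to Gibbs Posteriors\\ with Non-smooth Losses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Subsampling Metropolis--Hastings replaces the empirical risk in a Gibbs posterior by a minibatch surrogate, which biases the stationary distribution. We determine how small this bias can be for Lipschitz losses that need not be differentiable. For the first-order control variate of Zhao and Tang, we find the exact order of the total variation error, removing the logarithmic factors and one of the two terms in their bound. We then show that a truncated Poisson surrogate, computed from the same minibatch, has exponentially small error. For every minibatch size, its rate is minimax optimal, up to the constant in the exponent, among surrogates that do not over-represent any observation. For convex losses, non-uniform subsampling removes the dependence on the sample size. A minibatch of size $m$ then gives error $O(e^{-cm})$ for the untempered posterior, and exact independent draws cost $O(1)$ expected loss evaluations each after near-linear preprocessing.
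\end{abstract}

\section{Introduction}

A Gibbs posterior $\pi_n(\theta)\propto\pi(\theta)\exp\{-\sum_{i=1}^n\ell(X_i,\theta)\}$ updates a prior through a loss function and needs no likelihood \cite{BHW}. In applications such as quantile regression and support vector machines, the loss has kinks. Sampling from $\pi_n$ by Metropolis--Hastings (MH) costs $n$ loss evaluations per step. Subsampling MH reads only $m$ observations per step and carries them as part of its state. The price is that its stationary distribution is no longer $\pi_n$.

Zhao and Tang \cite{ZT} bounded this error for non-smooth losses. They consider the posterior $\pi_\alpha$ with risk scaling $\alpha\le n$ and a surrogate $\cL_{\rm fcv}$ built from a subgradient control variate. For an accurate reference point and $m\gtrsim\max\{n^{\gamma_0},\sqrt\alpha\}$ with $\gamma_0>0$, among other conditions, their Theorem~2 gives
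\begin{equation}\label{eq:ZT}
\TV{\wt\pi_{\cL_{\rm fcv},\alpha}-\pi_\alpha}\lesssim\alpha^{1-\beta_1}\frac{(\log m)^{\beta_1+2}}{m}+\alpha^{1-\beta_2}\frac{(\log m)^{\beta_2+3}}{m^2}.
\end{equation}
Here $\beta_1$ and $\beta_2$ are the mean-square and pointwise H\"older exponents of the subgradient. This leaves two questions. What is the true error of this surrogate? How small can the error be made by a different surrogate that reads $m$ observations? We answer both.

\subsection{Related Work and Our Contribution}

Earlier bounds for subsampling MH with a fixed minibatch size decay polynomially in $m$. Quiroz et al.\ \cite{Q19} obtain $O(n^{-1}m^{-2})$ for three times differentiable log-likelihoods, using second-order control variates and a variance correction. For estimated losses and fixed $n$, Frazier et al.\ \cite{FKJD} obtain $O(m^{-1})$, and Lu, Lee and Nicholls \cite{LLN} reach $O(m^{-2})$ with signed weights. For non-smooth losses, \eqref{eq:ZT} is the best bound we know of.

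The bias can be removed if the minibatch size is random and unbounded. The Poisson estimator \cite{Wagner,BPRF} leads to an exact method with signed weights \cite{Q21}, and Jacob and Thiery \cite{JT} show that non-negative unbiased estimation requires an almost sure bound on the summands. The exact MH algorithms of \cite{Cornish,Tuna,PNS} use such bounds. The constant expected cost in \cite{Cornish,PNS} comes from bounded second or third derivatives. With only a Lipschitz bound, a move of length $n^{-1/2}$ draws order $\sqrt n$ observations. In a stochastic oracle model, Chen et al.\ \cite{CCDR} use a clipped Poisson product for high-accuracy sampling, and show that accuracy $\epsilon$ costs order $1/\epsilon$ queries under a variance bound alone; see also \cite{OW}. Other limits on subsampling appear in \cite{JPS}.

Our contribution is a sharp analysis of $\cL_{\rm fcv}$, matching upper and lower bounds for the best surrogate with a fixed minibatch size, and a constant-cost exact sampler for convex non-smooth losses. The Poisson product and its clipping are taken from the works above, and our first lower bound shares with \cite{JT,CCDR} the idea of a rare large summand. The convex sampler combines Poisson thinning with tangent envelopes \cite{GW} and with sampling proportional to an upper bound, as in sensitivity sampling \cite{LS}. Its new ingredient is that convexity supplies upper bounds of constant average size, with no smoothness.

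\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean norm, $y_\pm=\max\{\pm y,0\}$, and $[y]_a$ for $y$ clipped to $[-a,a]$. A Poisson variable of mean $\lambda$ is denoted by $\Poi(\lambda)$. The dimension $d$ is fixed and $1\le m\le n$. The positive constants $c,C$ may change from line to line and never depend on $n$, $m$ or $\alpha$.

\subsection{Organization}
Section~\ref{sec:setup} sets up the problem and summarizes the results. Section~\ref{sec:main} treats the stationary distribution, and Section~\ref{sec:mix} gives a finite-iteration guarantee. Appendix~\ref{app:main} proves the theorems, and Appendix~\ref{app:tech} proves the concentration lemma.

\section{Problem Setup and Overview of the Main Results}\label{sec:setup}

\subsection{Subsampling Metropolis--Hastings}
Let $X_1,\dots,X_n$ be i.i.d.\ from $P$, let $\cR_n(\theta)=n^{-1}\sum_i\ell(X_i,\theta)$ have minimizer $\wh\theta$ over $\Theta\subset\mathbb R^d$, and let $\pi_\alpha\propto\pi e^{-\alpha\cR_n}$. A minibatch is a vector $I=(I_1,\dots,I_m)$ of independent indices with law $w=(w_i)$. Unless stated otherwise, $w_i=1/n$. Given a surrogate $\cL(I,\theta)\in(-\infty,\infty]$, subsampling MH proposes a parameter and a fresh minibatch, and accepts or rejects them together \cite{AR,ZT}. Its joint target is proportional to $\pi(\theta)e^{-\alpha\cL(I,\theta)}\prod_jw_{I_j}$, with marginal
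\[
\wt\pi_{\cL,\alpha}(\theta)\propto\pi(\theta)\,\E_I\,e^{-\alpha\cL(I,\theta)}.
\]

Let $g(x,\cdot)$ be a subgradient of $\ell(x,\cdot)$, and put
\[
\Delta(x;\theta,\theta')=\ell(x,\theta)-\ell(x,\theta')-g(x,\theta')\cdot(\theta-\theta').
\]
Given a reference point $\theta^\dagger$, we use the coordinates $z=\sqrt\alpha(\theta-\theta^\dagger)$, with domain $D$, and always write $t=\|z\|$. We regard $\pi$ as a function of $z$, without a Jacobian factor. Define
\[
\gamma=\frac{\sqrt\alpha}{n}\sum_ig(X_i,\theta^\dagger),\quad Y_i(z)=\alpha\Delta(X_i;\theta,\theta^\dagger),\quad\mu(z)=\frac1n\sum_iY_i(z),\quad v(z)=\frac1n\sum_iY_i(z)^2.
\]
Then $\pi_\alpha\propto\pi e^{-\gamma\cdot z-\mu(z)}$. The vector $\gamma$ is precomputed. Each surrogate we analyze has the form $e^{-\alpha\cL}=e^{-\gamma\cdot z}W(I,z)$, where $W\ge0$ estimates $e^{-\mu(z)}$. The surrogate $\cL_{\rm fcv}$ of \cite{ZT} corresponds to
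\[
W_{\rm fcv}=\exp(-\bar Y_+),\qquad\bar Y=\frac1m\sum_{j=1}^mY_{I_j}(z).
\]

\subsection{Summary of Main Results}
The table gives the total variation error for the untempered posterior, $\alpha=n$, in two standard cases. The first two rows require $m\gtrsim\sqrt n$. The others cover all $m<n$.

\begin{center}\small
\begin{tabular}{lcc}
\toprule
&Lipschitz gradient&Check or hinge loss\\
&$\beta_1=\beta_2=1$&$\beta_1=1/2,\ \beta_2=0$\\
\midrule
$\cL_{\rm fcv}$, bound \eqref{eq:ZT}&$(\log m)^3/m$&$\sqrt n(\log m)^{5/2}/m+n(\log m)^3/m^2$\\
$\cL_{\rm fcv}$, sharp rate (Theorem~\ref{th:fcv})&$1/m$&$\sqrt n/m$\\
Optimal rate (Theorems~\ref{th:poi}, \ref{th:low})&$e^{-\Theta(m)}$&$\min\{1,\sqrt n/m\}\,e^{-\Theta(m^2/n)}$\\
Convex loss, non-uniform $w$ (Theorem~\ref{th:cvx})&$e^{-cm}$&$e^{-cm}$\\
\bottomrule
\end{tabular}
\end{center}

\noindent In the second case, accuracy $\epsilon$ requires $m\asymp\sqrt n/\epsilon$ with $\cL_{\rm fcv}$. With the Poisson surrogate, $m\asymp\sqrt{n\log(1/\epsilon)}$ suffices, and with non-uniform subsampling, $m\asymp\log(1/\epsilon)$ suffices.

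\section{Control Variates and Posterior Approximation}\label{sec:main}

\subsection{Assumptions and Regular Problems}
We work under the assumptions of \cite{ZT}, with the same labels.

\smallskip\noindent\textbf{A.1.} The risk $\cR(\theta)=\E\ell(X,\theta)$ has a unique minimizer $\theta^*$, interior to $\Theta$. It is $C^2$ with bounded derivatives up to order two. Its Hessian is positive definite at $\theta^*$, and $\|\nabla^2\cR(\theta)-\nabla^2\cR(\theta^*)\|_{\rm F}\le L\|\theta-\theta^*\|$ near $\theta^*$. For some $b>0$, $\cR(\theta)-\cR(\theta^*)\ge b\|\theta-\theta^*\|^2$ on $\Theta$.

\smallskip\noindent\textbf{A.2.} $\Theta$ is compact, $\pi(\theta^*)>0$, and $|\pi(\theta)-\pi(\theta^*)|\le L\|\theta-\theta^*\|$.

\smallskip\noindent\textbf{B.1.} Each $\ell(x,\cdot)$ is $L$-Lipschitz.

\smallskip\noindent\textbf{B.2.} We have $\E g(X,\theta)=\nabla\cR(\theta)$ and $\|g\|\le L$. For some $\beta_1\in(0,1]$ and all $\theta,\theta'$, with $r=\|\theta-\theta'\|$,
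\[
\E\|g(X,\theta)-g(X,\theta')\|^2\le Lr^{2\beta_1},\qquad\E\Delta(X;\theta,\theta')^2\le Lr^{2+2\beta_1}.
\]
For any $N$ points $x_i$, the $\varepsilon$-covering number of $\Theta$ in the pseudo-metric $d_N^g(\theta,\theta')=(N^{-1}\sum_i\|g(x_i,\theta)-g(x_i,\theta')\|^2)^{1/2}$ is at most $\max\{1,L_1(N/\varepsilon)^{L_2}\}$.

\smallskip\noindent\textbf{B.3.} For some $\beta_2\in[0,\beta_1]$, $\|g(x,\theta)-g(x,\theta')\|\le Lr^{\beta_2}$ and $|\Delta(x;\theta,\theta')|\le Lr^{1+\beta_2}$.

\smallskip
With $\beta_2=0$, B.3 follows from B.1 and B.2 after doubling $L$. Set $\beta=\beta_1$, except when $(\beta_1,\beta_2)=(1,0)$, in which case define $\beta$ by $n^{1-\beta}=(\log n)^2$. The two scales that govern the problem are
\[
V=\alpha^{1-\beta},\qquad B=\alpha^{(1-\beta_2)/2}.
\]
They measure the variance and the range of the $Y_i$ at $t\asymp1$. Our proofs use the data only through the following conditions.

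\begin{definition}
Fix $A\ge2$ and $0\le\beta_2\le\beta\le1$. A problem, consisting of a loss, a prior, a dataset and a reference point, is \emph{regular} if the following hold for all $z\in D$ and all $i$.
\begin{itemize}
\item[\rm(R1)] $\{t\le\sqrt\alpha/A\}\subset D\subset\{t\le A\sqrt\alpha\}$ and $\|\gamma\|\le A$. Also $\pi\le A$ on $D$, and $\pi\ge1/A$ on $\{t\le\sqrt\alpha/A\}$.
\item[\rm(R2)] $t^2/A-AV/n\le\mu(z)\le A(1+t^2)$.
\item[\rm(R3)] $v(z)\le AV(t^2+V/n)(1+t)^{2\beta}$.
\item[\rm(R4)] $|Y_i(z)|\le ABt^{1+\beta_2}$.
\end{itemize}
\end{definition}

\begin{lemma}\label{le:reg}
Assume A.1--B.3 and fix $K>0$. There are constants $A,\alpha_0$ such that, with probability at least $1-n^{-2}$, the problem is regular for every $\alpha\in[\alpha_0,n]$ and every $\theta^\dagger\in\Theta$ with $\|\theta^\dagger-\wh\theta\|\le K/\sqrt\alpha$.
\end{lemma}

Thus every upper bound below holds in the setting of \cite[Theorem 2]{ZT}, with the same probability. From now on $\alpha_0\le\alpha\le n$, with $\alpha_0$ sufficiently large in terms of $A$ and $d$. Constants depend only on $A$, $d$ and any other fixed quantity named in the statement.

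\subsection{The Sharp Rate for the First-Order Surrogate}

\begin{theorem}\label{th:fcv}
\begin{enumerate}
\item[(a)] There is a constant $C_0$ such that, for every regular problem and $m\ge C_0\sqrt\alpha$,
\[
\TV{\wt\pi_{\cL_{\rm fcv},\alpha}-\pi_\alpha}\le C\,V/m.
\]
\item[(b)] Fix $a>0$, and suppose also that $v-\mu^2\ge aV$ on a subset of $\{1\le t\le2\}$ of volume at least $a$. If $m\ge C_1(\sqrt\alpha+V)$ for a sufficiently large $C_1$, then the distance is at least $cV/m$.
\item[(c)] There is a model with quadratic losses, satisfying A.1--B.3 with $\beta_1=\beta_2=1$ and $\|\theta^\dagger-\wh\theta\|=\alpha^{-1/2}$, in which the distance tends to $1$ in probability as $\alpha\to\infty$ with $m\le\sqrt\alpha/5$.
\end{enumerate}
\end{theorem}

Part (a) removes the second term of \eqref{eq:ZT} and the condition $m\gtrsim n^{\gamma_0}$. It also removes all logarithms, except that $V\le(\log n)^2$ when $(\beta_1,\beta_2)=(1,0)$. Parts (b) and (c) show that neither the rate nor the order of the threshold $\sqrt\alpha$ can be improved.

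\begin{remark}\label{re:ex}
The condition in (b) holds with high probability for the median, $\ell=|x-\theta|$, with uniform data, where $\beta=1/2$. Indeed, a fraction of order $\alpha^{-1/2}$ of the data lies in $(\theta^\dagger,\theta^\dagger+\alpha^{-1/2}/2)$, and each such point has $Y_i(z)\ge\sqrt\alpha$ for $z\in[1,2]$. For general $\beta$, take equally many $x_i=\pm1$ and $Y_i=t^2/2+x_i\sqrt V\phi(2t)$, with $\phi$ as in Appendix~\ref{app:low}. This problem is regular for large $A$, and $v-\mu^2\ge V$ for $t\ge1$.
\end{remark}

\subsection{A Poisson Surrogate with Exponentially Small Error}
The rate $V/m$ is the bias from exponentiating an average. To avoid it, we estimate each term of the series $e^{-\mu}=e^{-\lambda}\sum_k(\lambda-\mu)^k/k!$ separately. For $0<\lambda\le m/2$ and $R>0$, let $\cL_{\rm poi}$ be the surrogate with
\begin{equation}\label{eq:W}
W_{\rm poi}(I,z)=\mathbf 1\{t\le R\}\,e^{-\lambda}\sum_{k=0}^m\frac1{k!}\prod_{j=1}^k\bigg(\lambda-\Big[\frac{Y_{I_j}(z)}{nw_{I_j}}\Big]_{\lambda/2}\bigg).
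\end{equation}
This uses the same $m$ loss evaluations as $W_{\rm fcv}$, and $O(m)$ further operations. Clipping keeps every factor positive. The restriction to $t\le R$ prevents the escape to the boundary that causes Theorem~\ref{th:fcv}(c). Define
\[
\Psi=\begin{cases}(m^2/\alpha^{1-\beta_2})^{1/(1+\beta_2)},&m\le\alpha,\\ m\log(em/\alpha),&m>\alpha.\end{cases}
\]

\begin{theorem}\label{th:poi}
Take uniform $w$ and
\[
\lambda=\min\{m/2,\,2A^3\alpha\},\qquad T=\Big(\frac m{4AB}\Big)^{1/(1+\beta_2)},\qquad R=\max\{T,(m/V)^{1/4}\}.
\]
For every regular problem and every $m$,
\[
\TV{\wt\pi_{\cL_{\rm poi},\alpha}-\pi_\alpha}\le C\min\{1,V/m\}\,e^{-c\Psi}.
\]
\end{theorem}

\begin{remark}\label{re:mean}
Whenever the upper bound in Theorem~\ref{th:fcv}(a) or Theorem~\ref{th:poi} is below a small constant, the means of the two distributions differ by at most $C\alpha^{-1/2}$ times that bound.
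\end{remark}

\subsection{Minimax Optimality}
Let minibatches be uniform. Call a surrogate \emph{admissible} if it depends on the data only through $(X_{I_1},\dots,X_{I_m})$ and the summaries $\theta^\dagger$, $\gamma$ and $\cR_n(\theta^\dagger)$. It may depend in any way on the loss, the prior and the other parameters. Call it \emph{$\Gamma$-balanced} if, on every regular problem, its joint target satisfies
\[
\PP(I_j=i)\le\Gamma/n\qquad\text{for all }i,j.
\]
Balance says that the chain actually uses roughly uniform minibatches, and does not seek out particular observations through its rejections. The surrogate of Theorem~\ref{th:poi} is admissible and $3$-balanced. For $\Gamma\ge3$, let $\mathcal E(m)$ be the infimum, over admissible $\Gamma$-balanced surrogates, of the worst-case total variation error over regular problems.

\begin{theorem}\label{th:low}
Fix $\Gamma\ge3$, let $A$ be sufficiently large in terms of $d$, and let $m<n$.
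\begin{enumerate}
\item[(a)] $\mathcal E(m)\ge c\min\{1,V/m\}\,e^{-C\Psi}$. This holds already for convex losses with $\theta^\dagger=\wh\theta$.
\item[(b)] If $m\le\alpha/(72\Gamma)$, there is a model satisfying A.1--B.3, with constants depending only on $d$, in which every admissible $\Gamma$-balanced surrogate has error at least $c(m/n)e^{-C\Psi}$ with probability at least $1/4$. The surrogate may know $P$.
\item[(c)] Every admissible surrogate, balanced or not, has error at least $\exp\{-Cm\log(e+m/\alpha)\}$ on some regular problem with quadratic losses.
\end{enumerate}
\end{theorem}

Theorems~\ref{th:poi} and~\ref{th:low}(a), together with $V/m\ge1/n$, give the optimal rate.

\begin{corollary}\label{co:opt}
For all $1\le m<n$,
\[
c\min\{1,V/m\}\,e^{-C\Psi}\le\mathcal E(m)\le C\min\{1,V/m\}\,e^{-c\Psi}.
\]
For $e^{-c\alpha}\le\epsilon\le n^{-2}$, the smallest $m$ with $\mathcal E(m)\le\epsilon$ has order $\alpha^{(1-\beta_2)/2}(\log(1/\epsilon))^{(1+\beta_2)/2}$.
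\end{corollary}

There is a transition at $m\asymp B$. Below it, the optimal error has order $\min\{1,V/m\}$. Above it, the error falls exponentially, with an exponent that depends on $\beta_2$ but not on $\beta_1$.

\subsection{Convex Losses}
The barrier at $m\asymp B$ is caused by a few observations with large $Y_i$, such as those near a kink. For convex losses, these can be found in advance. Each $Y_i$ is then convex and non-negative, so on a ball it is bounded by the sum of its values at the vertices of a surrounding cross-polytope:
\begin{equation}\label{eq:env}
0\le Y_i(z)\le c_i:=1+\sum_{j=1}^d\big\{Y_i(\sqrt dRe_j)+Y_i(-\sqrt dRe_j)\big\}\qquad(t\le R).
\end{equation}
By (R2), the average of the $c_i$ is $O(1+R^2)$, whatever the values of $\beta_1$ and $\beta_2$.

\begin{theorem}\label{th:cvx}
Consider a regular problem in which every $\ell(X_i,\cdot)$ is convex with subgradient $g(X_i,\cdot)$.
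\begin{enumerate}
\item[(a)] Take $\lambda=m/2$, $R^2=c_0\min\{m,\alpha\}$ for a sufficiently small constant $c_0$, and $w_i\propto c_i$. These weights cost $O(n)$ loss evaluations, and
\[
\TV{\wt\pi_{\cL_{\rm poi},\alpha}-\pi_\alpha}\le Ce^{-c\min\{m,\alpha\}}.
\]
\item[(b)] After $O(n\log\alpha)$ loss and subgradient evaluations, one can generate independent draws with law exactly $\pi_\alpha$, using $O(1)$ loss evaluations per draw in expectation.
\end{enumerate}
\end{theorem}

\begin{remark}\label{re:bal}
Balance cannot be dropped from Theorem~\ref{th:low}(a). With uniform minibatches, the weight $\mathbf 1\{t\le R\}\sum_{k\le m}\frac1{k!}\prod_{j\le k}(c_{I_j}-Y_{I_j}(z))$ is admissible, and it satisfies the bound of Theorem~\ref{th:cvx}(a) for convex losses. By Theorem~\ref{th:low}(c), the optimal error for convex losses without the balance condition is therefore $e^{-\Theta(m)}$ for $m<\alpha$.
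\end{remark}

\section{Mixing Time Analysis}\label{sec:mix}
A small stationary error is of little use if the weights vary so much that the chain sticks. The next result shows that high accuracy is reached in logarithmically many iterations. It requires neither convexity nor a warm start.

\begin{theorem}\label{th:mix}
Consider a regular problem and uniform $w$. Let $2\le R\le\sqrt\alpha/A$, $m\ge C_2(B+V)R^6$ for a sufficiently large $C_2$, and $\lambda=m/2$. Run subsampling MH with $\cL_{\rm poi}$, drawing the initial state and each proposal independently, with $z$ from $q(z)\propto e^{-t}\mathbf 1\{t\le R\}$ and a fresh minibatch. After $k=\lceil R^2\rceil$ iterations, the law $\nu_k$ of the parameter satisfies
\[
\TV{\nu_k-\pi_\alpha}\le Ce^{-cR^2}.
\]
\end{theorem}

Hence, for $e^{-c\alpha}\le\epsilon\le1/2$, a draw with error $\epsilon$ costs $O((B+V)\log^4(1/\epsilon))$ loss evaluations once $\gamma$ is known. Under the conditions of Theorem~\ref{th:fcv}(b), a single iteration with $\cL_{\rm fcv}$ already costs order $V/\epsilon$ at this accuracy.

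\section{Conclusion}
The first-order surrogate has error of order $V/m$, and the best balanced surrogate has error $\min\{1,V/m\}e^{-\Theta(\Psi)}$. Convex losses admit exact sampling at constant expected cost. Several limitations remain. The constants in the exponents of Corollary~\ref{co:opt} do not match, and the prefactor there is shown to be sharp only over regular problems. Our constants may grow quickly with $d$ and $A$, and the tuning parameters use $A$, $\beta$ and $\beta_2$. Finally, the lower bounds concern stationary error, so we do not claim that the total cost in Theorem~\ref{th:mix} is optimal.

\appendix
\section{Proof of Main Results}\label{app:main}

\subsection{Preliminaries}
Since $V\le\alpha\le n$, regularity gives
\begin{equation}\label{eq:basic}
|Y_i|\le A^2\sqrt\alpha\,t\le A^3\alpha,\qquad v\le AV(1+t)^{2+2\beta},\qquad(1+t)^4e^{(A+1)t-\mu}\le Ce^{-t^2/(2A)}.
\end{equation}
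For a weight $W$, put
\[
J=\int_De^{(A+1)t}\,|\E W-e^{-\mu}|\dd z.
\]
Let $F=\pi e^{-\gamma\cdot z-\mu}$ and $\wt F=\pi e^{-\gamma\cdot z}\E W$. By (R1) and (R2), $c\le\int F\le\int(1+t)F\le C$ and $\int(1+t)|\wt F-F|\le AJ$. Therefore
\begin{equation}\label{eq:J}
\TV{\wt\pi_{\cL,\alpha}-\pi_\alpha}\le\frac{\int|\wt F-F|}{\int F}\le CJ.
\end{equation}
If $J$ is small, then $\int\wt F\ge\frac12\int F$, and the means of $z$ also differ by at most $CJ$. Our upper bounds are bounds on $J$, so this proves Remark~\ref{re:mean}.

We use the function $\psi(y)=e^y-1-y=y^2\int_0^1(1-s)e^{sy}\dd s$. It is non-negative, and $\psi(y)\le y^2$ for $y\le1$.

\subsection{Proof of Theorem \ref{th:fcv}}
Write $W=W_{\rm fcv}$ and $\xi=\mu-\bar Y$. Then $\E\xi=0$, $\E\xi^2=(v-\mu^2)/m$, and $W=e^{-\mu}e^{\xi\wedge\mu}$.

\paragraph{Part (a).} We may assume $m\ge C_0V$, since otherwise the bound is trivial.

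We first bound $\E W$ from below. Jensen's inequality gives $\E W\ge e^{-\mu}(1-\E\bar Y_-)$. For $u>0$, we have $y_-\le(y-u)^2/(4u)$. Apply this with $y=\bar Y+2AV/n$ and $u=\mu+2AV/n$. By (R2), $u\ge(t^2+V/n)/A$, so (R3) and $m\le n$ give
\[
\E\bar Y_-\le\frac{2AV}n+\frac{v}{4mu}\le C\frac Vm(1+t)^2.
\]
By \eqref{eq:basic}, the region where $\E W<e^{-\mu}$ contributes at most $CV/m$ to $J$.

We next bound $\E W$ from above. If $\mu<0$, then $W\le1\le e^{-\mu}$. Let $\mu\ge0$, and let $\eta\in(0,1]$ satisfy $\eta\max_i|Y_i-\mu|\le m$. The integral formula for $\psi$ and its monotonicity on $[0,\infty)$ give
\[
e^{\xi\wedge\mu}-1-\xi\le\psi(\xi\wedge\mu)\le\eta^{-2}e^{(1-\eta)\mu}\psi(\eta\xi).
\]
By independence, $\E\psi(\eta\xi)=\E e^{\eta\xi}-1\le(1+\eta^2v/m^2)^m-1\le(\eta^2v/m)e^{\eta^2v/m}$. Hence
\begin{equation}\label{eq:tilt}
\E W-e^{-\mu}\le\frac vm\exp\Big(-\eta\mu+\frac{\eta^2v}m\Big).
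\end{equation}
Choose $\eta=\min\{1,\kappa/(1+t)\}$ with $\kappa=A(A+3)$. By \eqref{eq:basic}, this is allowed once $C_0\ge2A^2\kappa$. By (R2), $\eta\mu\ge(A+3)t-C$.

We also have $V(1+t)^{2\beta-1}\le V+2A\sqrt\alpha$. This is clear for $\beta\le1/2$, and follows from $1+t\le2A\sqrt\alpha$ for $\beta>1/2$. So, for large $C_0$,
\[
\eta^2v/m\le A\kappa^2V(1+t)^{2\beta}/m\le1+t.
\]
Now \eqref{eq:tilt} gives $\E W-e^{-\mu}\le C(V/m)(1+t)^4e^{-(A+2)t}$. This is integrable against $e^{(A+1)t}$, so $J\le CV/m$.

\paragraph{Part (b).} Put $f(z)=e^\mu\E W$. On the given subset of $\{1\le t\le2\}$, we have $\mu\ge1/(2A)$, because $V/n\le1/C_1$. There,
\[
e^{\xi\wedge\mu}-1-\xi\ge\xi^2/3-C\xi^4.
\]
Indeed, the left side equals $\psi(\xi)\ge\xi^2/3$ when $|\xi|\le1/(2A)$, and it is at least $-|\xi|$ otherwise. The fourth moment of an i.i.d.\ average satisfies
\[
\E\xi^4\le\Big(\frac{3v}m+\frac{\max_i|Y_i-\mu|^2}{m^2}\Big)\E\xi^2\le\frac C{C_1}\E\xi^2.
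\]
For large $C_1$, it follows that $f\ge1+aV/(4m)$ on this subset.

On a ball $\{t\le t_1\}$ with $t_1\le1$, \eqref{eq:tilt} with $\eta=1$ and (R3) give $f\le1+C(t_1^2+V/n)V/m$. This is at most $1+aV/(8m)$ when $t_1$ is a small constant and $C_1$ is large.

Both sets have $\pi_\alpha$-probability at least $c$. The density of $\wt\pi_{\cL_{\rm fcv},\alpha}$ with respect to $\pi_\alpha$ is $f/\bar f$, where $\bar f=\int f\dd\pi_\alpha\le1+CJ\le2$. Throughout one of the two sets, $|f-\bar f|\ge aV/(16m)$. This proves (b).

\paragraph{Part (c).} Take $\Theta=[-1,1]$, a uniform prior, $\ell(x,\theta)=x\theta^2$, Bernoulli$(1/2)$ data, and $\theta^\dagger=\alpha^{-1/2}$. With probability tending to one, the sample mean $\bar x$ lies in $[1/3,2/3]$. Then $\wh\theta=0$ and $\gamma=2\bar x$. An all-zero minibatch has $W=1$, so $3^{-m}\le\E W\le1$.

We have $e^{-\gamma z}\ge e^{\bar x\sqrt\alpha}$ for $\theta\le-1/2$, and $e^{-\gamma z}\le e^{\bar x\sqrt\alpha/4+2}$ for $|\theta|\le1/8$. Thus the stationary probability of $\{|\theta|\le1/8\}$ is at most $e^23^me^{-\sqrt\alpha/4}$. This tends to zero for $m\le\sqrt\alpha/5$, while the $\pi_\alpha$-probability of the same set tends to one.\qed

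\subsection{Proof of Theorem \ref{th:poi}}
Consider \eqref{eq:W} for any $w$. The variable $Y_{I_1}/(nw_{I_1})$ has mean $\mu$. Let $\mu^{\rm c}$ be its mean after clipping, and put $\delta=|\mu^{\rm c}-\mu|$. By independence, for $t\le R$,
\begin{equation}\label{eq:EW}
\E W_{\rm poi}=e^{-\lambda}\sum_{k=0}^m\frac{(\lambda-\mu^{\rm c})^k}{k!}=e^{-\mu^{\rm c}}\,\PP\{\Poi(\lambda-\mu^{\rm c})\le m\}.
\end{equation}
Since $\lambda-\mu^{\rm c}\le3\lambda/2\le3m/4$, the Chernoff bound shows that the last probability is at least $1-\rho_m$, where $\rho_m=\exp\{-cm\log(em/\lambda)\}$. Hence $|\E W_{\rm poi}-e^{-\mu}|\le e^{-\mu+\delta}(\delta+\rho_m)$ for $t\le R$. If $\delta\le16A$ on this ball, then
\begin{equation}\label{eq:Jpoi}
J\le C\Big(\rho_m+\int_{D\cap\{t>R\}}e^{-t^2/(2A)}\dd z+\int_{D\cap\{t\le R\}}\delta\,e^{(A+1)t-\mu}\dd z\Big).
\end{equation}
Now take the parameters of the theorem.

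Suppose first that $m\ge4A^3\alpha$. Then $\lambda=2A^3\alpha$, so no clipping occurs, by \eqref{eq:basic}. Also $R\ge T\ge A\sqrt\alpha$, so the ball contains $D$. Thus $J\le C\rho_m\le Ce^{-c\Psi}$. Since $\Psi\ge m$, halving $c$ supplies the factor $1/m\le\min\{1,V/m\}$.

Suppose next that $m<4A^3\alpha$. Then $\lambda=m/2$ and $c\Psi\le T^2\le C\Psi\le Cm$. If $R\le1$, then $m\le V$ and $\Psi\le C$, so the claim is trivial. Assume $R>1$.

By (R4), $\delta=0$ for $t\le T$. The region $T<t\le R$ is non-empty only if $R=(m/V)^{1/4}$, and then $V<m$. On it, the inequality $(|y|-m/4)_+\le y^2/m$ gives
\[
\delta\le v/m\le AV(1+t)^4/m\le16A.
\]
So \eqref{eq:Jpoi} and \eqref{eq:basic} yield
\[
J\le C\big(e^{-cm}+e^{-cR^2}+\min\{1,V/m\}e^{-cT^2}\big).
\]
Since $2R^2\ge T^2+\sqrt{m/V}$ and $m\ge c\Psi$, each term is at most $C\min\{1,V/m\}e^{-c\Psi}$.

It remains to check balance. Every factor in \eqref{eq:W} lies in $[\lambda/2,3\lambda/2]$, so changing one index changes $W_{\rm poi}$ by a factor of at most $3$. Under the joint target, $\PP(I_j=i)\le3\PP(I_j=i')$ for all $i'$, and therefore $\PP(I_j=i)\le3/n$.\qed

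\subsection{Proof of Theorem \ref{th:low}}\label{app:low}
In all constructions, $\Theta$ is the unit ball, the prior is uniform, and the data take values in $\{0,1\}$. The losses are convex and minimized at $0$, with $\ell(x,0)=0$ and $g(x,0)=0$. We take $\theta^\dagger=\wh\theta=0$. Then (R1) holds, and the summaries available to the surrogate are the same for all datasets. Write $\Pi_p$ and $\wt\Pi_p$ for the posterior and the stationary marginal when a fraction $p$ of the data equals $1$.

\paragraph{Part (c).} Take $\ell(x,\theta)=(1+x)\|\theta\|^2/2$. Then $t^2/2\le Y_i\le t^2$, so all datasets are regular. Grouping minibatches by their number of ones gives
\[
\wt\Pi_p\propto\sum_{k=0}^mp^k(1-p)^{m-k}F_k,
\]
with functions $F_k$ that do not depend on $p$. So the densities $\wt\Pi_p$ span a space of dimension at most $m+1$.

Put $N=m+1$ and $s=\lfloor n/N\rfloor/n\in[1/(2N),1/N]$. There are numbers $a_0,\dots,a_N$ with $\sum_j|a_j|=1$ and $\sum_ja_j\wt\Pi_{js}=0$. It follows that
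\begin{equation}\label{eq:span}
2\max_j\TV{\wt\Pi_{js}-\Pi_{js}}\ge\int\Big|\sum_ja_j\Pi_{js}\Big|\dd z=\int_De^{-t^2/2}\,|Q(e^{-st^2/2})|\dd z.
\end{equation}
Here $Q(y)=\sum_ja_jy^j/Z_j$, and $Z_j\le(2\pi)^{d/2}$ is the normalizing constant of $\Pi_{js}$. The sum $\|Q\|_1$ of the absolute coefficients of $Q$ is therefore at least $c$.

Let $\mathcal I\subset[0,1]$ be an interval of length $l$, and put $h=l/(N+1)$. Interpolate $Q$ at nodes $y_0+jh\in\mathcal I$, $0\le j\le N$. Each Lagrange basis polynomial has coefficient sum at most $2^N/(j!(N-j)!h^N)\le(4e/l)^N$. Integrating over $y_0$ in the first subinterval gives
\[
\int_{\mathcal I}|Q|\ge h\,(l/4e)^N\|Q\|_1.
\]
Restrict the last integral in \eqref{eq:span} to $S/2\le t^2\le S$, where $S=\min\{\alpha,N\}$. There $y=e^{-st^2/2}$ ranges over an interval of length $l\ge S/(14N)$. Since $t\ge1$ and $|\mathrm dy/\mathrm dt|\le1$, polar coordinates bound \eqref{eq:span} from below by
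\[
c\,e^{-S/2}h\,(l/4e)^N\ge\exp\{-Cm\log(e+m/\alpha)\}.
\]

\paragraph{Part (a).} If $m>\alpha/(72\Gamma)$, then $\Psi\asymp m\log(e+m/\alpha)$, and (a) follows from (c). So assume that $H:=8\Gamma m\le\alpha/9$.

Let $\phi$ vanish on $[0,1]$, with $\phi''(y)=12(y-1)(2-y)$ on $[1,2]$ and $\phi(y)=2y-3$ for $y\ge2$. This function is convex and $C^2$, with $\phi(2)=1$, $\phi'\le2$ and $\phi''\le3$. It satisfies $\phi(y)\le y^2$, and $\phi(y)\le2y^{1+s}$ for every $s\in[0,1]$. Set
\[
T_*=\max\{2\sqrt d,\,(H/B)^{1/(1+\beta_2)}\},\qquad\ell(x,\theta)=\frac{\|\theta\|^2}2+\frac{xH}\alpha\,\phi\Big(\frac{\sqrt\alpha\|\theta\|}{T_*}\Big).
\]
Then $3T_*\le\sqrt\alpha$, $T_*^2\le4d+C\Psi$, and $Y_i=t^2/2+X_iH\phi(t/T_*)$.

Let $p_*=\min\{1/H,\,VT_*^{2+2\beta}/H^2\}$. Since $H\le BT_*^{1+\beta_2}$ and $V/B^2\ge1/n$, we have $p_*\ge1/n$. For $p\le p_*$, the bounds on $\phi$ and $t\le\sqrt\alpha$ give
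\[
t^2/2\le\mu\le t^2,\qquad v\le9Vt^{2+2\beta},\qquad|Y_i|\le3Bt^{1+\beta_2}.
\]
So these datasets are regular.

Fix $0<p\le p_*$, and put $\sigma=pH\le1$ and $E=\{t\ge2T_*\}$. The law $\Pi_0$ is a standard Gaussian conditioned on a centered ball, so $\int\phi(t/T_*)\dd\Pi_0\le d/T_*^2\le1/4$. As $\Pi_p\propto e^{-\sigma\phi(t/T_*)}\Pi_0$, we obtain
\[
\Pi_p(E)\le\frac{e^{-\sigma}}{1-\sigma/4}\,\Pi_0(E)\le(1-\sigma/4)\,\Pi_0(E).
\]
On the other hand, balance implies that the stationary minibatch contains a one with probability at most $\Gamma mp=\sigma/8$. Given that it contains only zeros, the parameter has law exactly $\wt\Pi_0$. Hence
\[
\wt\Pi_p(E)\ge(1-\sigma/8)\,\wt\Pi_0(E).
\]
Combining the last two displays,
\begin{equation}\label{eq:two}
\max\big\{\TV{\wt\Pi_0-\Pi_0},\TV{\wt\Pi_p-\Pi_p}\big\}\ge\frac\sigma{16}\,\Pi_0(E)\ge c\,\sigma e^{-9T_*^2/2}\ge c\,\sigma e^{-C\Psi},
\end{equation}
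where we used that $E$ contains the shell $2T_*\le t\le3T_*$. Taking $p=\lfloor np_*\rfloor/n\ge p_*/2$ gives $\sigma\ge\frac12\min\{1,V/H\}$, which proves (a).

\paragraph{Part (b).} Use the same loss with Bernoulli$(1/n)$ data. The events that the sample contains no ones, and that it contains exactly one, each have probability at least $1/4$. So \eqref{eq:two} with $p=1/n$ gives the bound.

To check the assumptions, write $\ell=\|\theta\|^2/2+xh(\theta)$ and $\rho=T_*/\sqrt\alpha\in[n^{-1/2},1/3]$. Since $H/\alpha\le\rho^{1+\beta_2}$, we have
\[
\|\nabla h\|\le2\rho^{\beta_2},\qquad\|\nabla^2h\|_{\rm op}\le3\rho^{\beta_2-1}\mathbf 1\{\|\theta\|\ge\rho\}.
\]
These give B.1 and B.3. They also give $n^{-1}\|\nabla^2h\|_{\rm op}\le3\|\theta\|$, which yields A.1, and $n^{-1}\|\nabla^2h\|_{\rm op}^2\le9$, which yields the moment bounds in B.2 for every $\beta_1\le1$. The covering bound holds because $(\theta,\nabla h(\theta))$ ranges over a bounded subset of $\mathbb R^{2d}$. Assumption A.2 is immediate.\qed

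\subsection{Proof of Theorem \ref{th:cvx}}

\paragraph{Part (a).} We may assume that $m$ exceeds a large constant. For small $c_0$, the vertices in \eqref{eq:env} lie in $D$, and
\[
S:=\frac1n\sum_ic_i\le1+2dA(1+dR^2)\le m/4.
\]
For $t\le R$, we have $Y_i/(nw_i)=SY_i/c_i\in[0,\lambda/2]$. No clipping occurs, so \eqref{eq:Jpoi} gives $J\le C(e^{-cm}+e^{-cR^2})$.

The weight in Remark~\ref{re:bal} has expectation $e^{S}e^{-\mu}\PP\{\Poi(S-\mu)\le m\}$ for $t\le R$. The factor $e^S$ cancels on normalizing, so the same bound holds for it.

\paragraph{Part (b).} We use rejection sampling, with a piecewise affine lower bound on $\mu$ and a Poisson coin for the remainder.

\emph{Lower bound on $\mu$.} Put $r_0=2A(A+2)$ and $M=A(1+(r_0+1)^2)$. Choose a set $\mathcal U$ of $O(1)$ points such that $\mathcal U/r_0$ is a $1/M$-net of the unit sphere. For $u\in\mathcal U$, let $Y_{i,u}$ be the affine minorant of $Y_i$ that touches it at $u$, obtained from $g$. Let $\mu_u$ be the average of the $Y_{i,u}$, with slope $s_u$.

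Since $\mu_u\le\mu$, $\mu(0)=0$ and $\mu\ge0$, condition (R2) gives
\[
s_u\cdot u\ge\mu(u)\ge(A+2)r_0,\qquad\|s_u\|\le\sup_{t\le r_0+1}\mu\le M.
\]
Given $z\ne0$, select $u=u(z)$ with $\|z/t-u/r_0\|\le1/M$. Then $s_u\cdot z\ge(A+1)t$, and so
\begin{equation}\label{eq:minor}
\mu_u(z)\ge(A+1)t-Mr_0.
\end{equation}

\emph{A coin for the remainder.} Each function $Y_i-Y_{i,u}$ is convex and non-negative, and their average is at most $C(1+t^2)$. For each $u$ and each radius $R=1,2,4,\dots$ up to $\sqrt\alpha/(A\sqrt d)$, compute the bounds \eqref{eq:env} for these functions. Their average is at most $CR^2$. Store an alias table \cite{Walker} for each set of bounds. This takes $O(n\log\alpha)$ evaluations in total.

Outside the largest ball, we have $\alpha\le Ct^2$, and we use the constant bound $C\alpha$. This is valid by \eqref{eq:basic}, because the slope of $Y_{i,u}$ is at most $\sup_{t\le r_0+1}Y_i\le C\sqrt\alpha$. Thus, using the smallest ball containing $z$ when there is one, every $z\in D$ has stored bounds $c_i\ge Y_i(z)-Y_{i,u}(z)$ with average $S\le C(1+t^2)$.

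Draw $\Poi(S)$ indices with probabilities proportional to $c_i$, and mark each drawn index $i$ independently with probability $(Y_i(z)-Y_{i,u}(z))/c_i$. The number of marks is Poisson with mean $\mu(z)-\mu_u(z)$. So there are no marks with probability $e^{-\mu(z)+\mu_u(z)}$.

\emph{The sampler.} Draw $z$ from the density proportional to $e^{-t}$ on $\mathbb R^d$, and reject it if $z\notin D$. Otherwise, keep it with probability
\[
\frac{\pi(z)\,e^{t-\gamma\cdot z-\mu_u(z)}}{Ae^{Mr_0}},
\]
which is at most one by (R1) and \eqref{eq:minor}. Accept a kept point if the coin produces no marks. An accepted point has density proportional to $\pi e^{-\gamma\cdot z-\mu}$, so its law is $\pi_\alpha$.

Each trial succeeds with probability at least $c\int F\ge c$, and uses at most $C\int(1+t^2)e^{-t}\dd z\le C$ loss evaluations in expectation. Wald's identity completes the proof.\qed

\subsection{Proof of Theorem \ref{th:mix}}
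Put $p=R^2\ge4$. For large $C_2$, we have $p|Y_i|\le\lambda$ and $pv\le\lambda$ on $\{t\le R\}$. In particular, no clipping occurs, and \eqref{eq:Jpoi} bounds the stationary error by $Ce^{-cR^2}$.

On this ball, $W_{\rm poi}$ is the average over $N\sim\Poi(\lambda)$ of $\mathbf 1\{N\le m\}\prod_{j\le N}(1-Y_{I_j}/\lambda)$. Jensen's inequality and $\psi(y)\le y^2$ for $y\le1$ give
\[
\E W_{\rm poi}^p\le\exp\{\lambda\,\E(e^{-pY_{I_1}/\lambda}-1)\}\le\exp\{-p\mu+p^2v/\lambda\}\le e^{p(1-\mu)}.
\]
Let $\Pi$ be the joint target, $Q$ the joint proposal, and $\omega=\mathrm d\Pi/\mathrm dQ$. By \eqref{eq:EW}, $\int\wt F\ge c$, so $\omega\le Ce^{(A+1)t}W_{\rm poi}$. By \eqref{eq:basic}, there is a constant $M_0\ge1$, independent of $p$, with $\E_Q\omega^p\le M_0^p$. For $M=eM_0$ and $G=\{\omega\le M\}$, Markov's inequality gives
\[
Q(G^c)\le e^{-p},\qquad\Pi(G^c)\le Me^{-p}.
\]
We may assume $Me^{-p}\le1/2$, since otherwise $R$ is bounded and the claim is trivial.

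Couple the chain with the independence sampler for $\Pi(\cdot\mid G)$, using the same proposals and acceptance variables. They agree for $k$ steps unless one of the $k+1$ draws from $Q$ falls outside $G$. An independence sampler whose target has density at most $M'$ with respect to its proposal is within $(1-1/M')^k$ of that target after $k$ steps \cite[Theorem 2.1]{MT}. Here $M'=2M$. So our chain is within
\[
(k+1)e^{-p}+Me^{-p}+(1-1/(2M))^k\le Ce^{-cR^2}
\]
of $\Pi$. Adding the stationary error proves the theorem.\qed

\section{Proof of the Technical Lemma}\label{app:tech}
We prove Lemma~\ref{le:reg}. Constants may now depend on $K$ and on the model, and $n\ge\alpha_0$ is large. Write $P_n$ for the empirical measure, $\delta_n=(\log n)/n$, and $r=\|\theta-\theta'\|$.

\paragraph{Uniform deviations.} The bounds in this step are close to \cite[Lemma 2]{ZT}. We derive them by the usual symmetrization argument.

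Let $\mathcal F$ consist of the functions $\Delta(\cdot;\theta,\theta')/(Lr^{1+\beta_2})$ with $r\ge n^{-3}$, together with their squares. All are bounded by one. Given any $2n$ points, B.2 and compactness let us partition $\Theta$ into $n^C$ cells of diameter at most $n^{-20}$ in both $\|\cdot\|$ and $d_{2n}^g$. By B.1, $\mathcal F$ then has a $1/n$-net of size $n^C$ in the supremum norm on these points.

Suppose that some $f\in\mathcal F$ satisfies
\begin{equation}\label{eq:bad}
|P_nf-Pf|>\kappa\big(\sqrt{\delta_n(P_nf^2+Pf^2)}+\delta_n\big).
\end{equation}
With probability at least $1/2$, an independent sample $P_n'$ satisfies $|P_n'f-Pf|\le2\sqrt{Pf^2/n}$ and $P_n'f^2\le4Pf^2$. In that case, for large $\kappa$, an element $f_0$ of the net for the pooled sample satisfies
\[
|P_nf_0-P_n'f_0|>(\kappa/4)\sqrt{\delta_n(P_n+P_n')f_0^2}.
\]
Swap the paired observations at random. Hoeffding's inequality bounds the probability of this event by $2n^{C-\kappa^2/64}$. So, for large $\kappa$, with probability at least $1-n^{-3}$ no $f$ satisfies \eqref{eq:bad}.

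Applying this to $f^2$ and using $f^4\le f^2$ gives $P_nf^2\le C(Pf^2+\delta_n)$. Applying it to $f$ then gives $|P_nf-Pf|\le C(\sqrt{\delta_nPf^2}+\delta_n)$. For $r<n^{-3}$, we use $|\Delta|\le2Lr$ instead. By B.2, for all $\theta,\theta'$,
\begin{align}
P_n\Delta^2&\le C(r^{2+2\beta_1}+\delta_nr^{2+2\beta_2}+n^{-6}),\label{eq:dev2}\\
|P_n\Delta-P\Delta|&\le C(\sqrt{\delta_n}\,r^{1+\beta_1}+\delta_nr^{1+\beta_2}+n^{-3}).\label{eq:dev1}
\end{align}
Hoeffding's inequality also gives $\|P_ng(\cdot,\theta^*)\|\le C\sqrt{\delta_n}$ with probability at least $1-n^{-3}$. We work on the intersection of these events.

\paragraph{Population curvature.} By \eqref{eq:dev1} with $\theta'=\theta^*$,
\[
0\ge\cR_n(\wh\theta)-\cR_n(\theta^*)\ge b\|\wh\theta-\theta^*\|^2-C\sqrt{\delta_n}.
\]
So $\|\theta^\dagger-\theta^*\|$ is as small as we wish once $\alpha_0$ is large. With A.1 and A.2, this gives the parts of (R1) that concern $D$ and $\pi$.

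From now on, $\theta'=\theta^\dagger$. On a small fixed ball around $\theta^*$, Taylor's theorem gives $P\Delta\asymp r^2$. Outside that ball, $r\asymp1$, and $P\Delta$ differs from $\cR(\theta)-\cR(\theta^*)\asymp1$ by $O(\|\theta^\dagger-\theta^*\|)$. Hence $P\Delta\asymp r^2$ on all of $\Theta$.

\paragraph{Conditions (R2)--(R4).} Fix a small $\eta>0$. Young's inequality gives
\[
\sqrt{\delta_n}\,r^{1+\beta_1}\le\eta r^2+C\delta_n^{1/(1-\beta_1)},\qquad\delta_nr^{1+\beta_2}\le\eta r^2+C\delta_n^{2/(1-\beta_2)},
\]
where the last term is omitted if the corresponding $\beta_i$ equals one. Both of these terms are $O(n^{-1-\beta})$. For the first, $1/(1-\beta_1)>1+\beta_1$. For the second, $2/(1-\beta_2)>1+\beta_1$ unless $(\beta_1,\beta_2)=(1,0)$, and in that case $\delta_n^2=n^{-1-\beta}$. Since $\alpha n^{-1-\beta}\le V/n$, multiplying \eqref{eq:dev1} by $\alpha$ proves (R2).

Multiplying \eqref{eq:dev2} by $\alpha^2$, and using $r\le C$ and $\beta\le\beta_1$, gives
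\[
v\le C(Vt^{2+2\beta}+\delta_n\alpha^{1-\beta_2}t^{2+2\beta_2}+n^{-4}).
\]
As $\delta_n\alpha^{\beta-\beta_2}\le\delta_nn^{\beta-\beta_2}\le C$, this proves (R3). Condition (R4) is B.3 in the coordinates $z$.

\paragraph{The bound on $\gamma$.} The function $\gamma\cdot z+\mu(z)$ is minimized at a point of norm at most $K$, where its value is at least $-K\|\gamma\|-C$ by (R2). If $\gamma\ne0$, its value at $z=-(K+1)\gamma/\|\gamma\|$ is at most $-(K+1)\|\gamma\|+C$. Hence $\|\gamma\|\le C$, which completes (R1).\qed

\end{document}
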